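# An exact criterion for the typical complexity of marginal minima in sums of squared random functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The marginal minima of a sum of squared random functions have been counted with a replica ansatz in which different minima are uncorrelated. This gives their average number, which rare samples may dominate. We prove that the average number of stable minima is typical if and only if an explicit function of two overlaps is nonpositive at its physical stationary points. The same criterion decides the question for marginal minima, except on the boundary of the region where it holds. The proof plants a stationary point in the landscape and computes the relative entropy of the planted ensemble exactly. For mixtures of comparable high degrees, the criterion holds along nearly the whole marginal complexity curve. For other mixtures, the average count misplaces the lowest marginal minima by an arbitrarily large factor in energy.

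## I. Introduction

Descent in a rugged landscape usually ends at a marginal minimum, one whose Hessian spectrum reaches down to zero. Such minima exist over a range of energies, and at most of these energies they are rare among stationary points [3]. Kent-Dobias introduced a way to count them that does not require knowing the Hessian spectrum [1]. Its main application is a non-Gaussian landscape, minus a sum of squared random functions. There, the range of positive marginal complexity was proposed as a bound on the performance of algorithms [2]. A supersymmetric formalism for such counts has since been developed [4].

The calculation in Ref. [1] takes all overlap matrices between stationary points proportional to the identity. The replicas then decouple, and the result is the annealed complexity, the logarithm of the average count. Whether a typical sample has that many minima was left as an assumption. Replica calculations show that this assumption can fail even in Gaussian models on one sphere, and that equilibrium properties do not predict where [5,6].

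Rigorous results on typical counts cover pure spherical models, and the deepest minima of certain mixtures [7–9]. On products of spheres, average counts are well understood [10–12], and they are known to be typical for deep minima of pure bipartite models of high degree [13]. The free energy of non-convex spherical models has also been studied recently [14]. None of this reaches the marginal minima of a mixture. Counting them requires fixing both the energy and the Lagrange multiplier, and they are generally not states selected by equilibrium.

Here we determine when the annealed count is typical in the sum of squares model. We compare the original ensemble with one containing a planted stationary point, following an idea from random constraint satisfaction [15]. To compute their relative entropy we adapt overlap concentration in Bayesian inference [16], the multi-replica TAP bound [17], Hamilton–Jacobi comparison [18], and potentials for monotone recursions [19]. The new difficulty is that planting a stationary point lowers the variance of the disorder in extensively many directions. The effective action is therefore a saddle, and the usual convexity arguments are unavailable. We replace them with monotonicity of the overlap matrices.

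Section II defines the model and states the theorem. Section III gives the relative entropy of the planted ensemble, and Section IV converts it into a count of minima. Section V treats examples and Section VI concludes. The appendices prove the relative entropy formula and two properties of the criterion.

## II. Marginal minima of sums of squares

### A. A Gaussian representation

Let $v_1,\dots,v_M$ be independent centered Gaussian functions on the unit sphere in $\mathbb R^N$, with covariance $f(x\cdot x')/N$ and $M/N\to\alpha>0$. The energy is
$$H(x)/N=-\tfrac12\|v(x)\|^2 .$$
This is the model of Ref. [1] with lengths rescaled by $\sqrt N$. We take $f(q)=\sum_kf_kq^k$ to be a polynomial of degree at least two, with nonnegative coefficients, at least two terms, and $f(1)=1$. We write $f_1'=f'(1)$ and $f_1''=f''(1)$.

For a second unit vector $y\in\mathbb R^M$, let $\sigma=(\sigma_1,\sigma_2)=(x,y)$ and
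$$X(\sigma)=y\cdot v(x).$$
This function is Gaussian, with covariance $\xi(q)/N$, where $\xi(q)=f(q_1)q_2$ and $q_j=\sigma_j\cdot\sigma_j'$. Set
$$(N_1,N_2)=(N,M),\qquad(\lambda_1,\lambda_2)=(1,\alpha),\qquad(T_1,T_2)=\nabla\xi(1,1)=(f_1',1).$$

Stationary points of $H$ with $H<0$ are those of $X$ with $X>0$, through $y=v/\|v\|$. Minima of $H$ correspond to maxima of $X$. We label them by
$$s=X(\sigma),\qquad r=x\cdot\partial_xX(\sigma).$$
The energy density is $E=-s^2/2$, and the Lagrange multiplier of $H$ is $sr$.

Let $G$ collect the standard Gaussian couplings, with law $\mathbb P_0$. Let $\|G\|_*$ be the largest injective norm of the coupling tensors, divided by $\sqrt N$. This norm is at most $\|G\|/\sqrt N$, and it controls the first three derivatives of $X$. By the usual net argument it is bounded except with probability $e^{-N}$. Constants $C$ never depend on $N$, and "with high probability" means with probability tending to one.

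### B. The average count

At fixed $\sigma$, the tangential gradient of $X$ has variance $T_j/N$ per component and is independent of $(s,r)$. The density of $(s,r)$ is proportional to $e^{-N\Theta/2}$, where
$$b_1=\frac{r-f_1's}{f_1''+f_1'-f_1'^2},\qquad a=s-b_1f_1',\qquad\Theta=as+b_1r=\sum_kf_k(a+b_1k)^2 .\tag{1}$$
We also set $b_2=0$. Given the gradient and $(s,r)$,
$$-\operatorname{Hess}X=\begin{bmatrix}r-\sqrt{f_1''}\,B&-\sqrt{f_1'}\,A^T\\-\sqrt{f_1'}\,A&s\end{bmatrix}.\tag{2}$$
Here $B$ is a GOE matrix with limiting spectrum $[-2,2]$, and $A$ has independent Gaussian entries of variance $1/N$. At a stationary point, the Hessian of $H/N$ is $s$ times the Schur complement $r-\sqrt{f_1''}B-f_1'A^TA/s$.

We use a standard fact [20,21]. The spectrum of $\sqrt{f_1''}B+f_1'A^TA/s$ converges, without outliers, to the free convolution whose Stieltjes transform has inverse
$$R(g)=\frac1g+f_1''g+\frac{\alpha f_1'}{s-f_1'g}.$$
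Its upper edge is $r_{\rm m}(s)=\min_{0<g<s/f_1'}R(g)$. Points with $r>r_{\rm m}(s)$ are therefore stable, and points with $r=r_{\rm m}(s)$ are marginal. An order-one change in the spectral density costs $e^{-cN^2}$, so this classification of bulk spectra holds at all stationary points at once.

For $r\ge r_{\rm m}(s)$, let $g_1^*$ be the smaller root of $R(g)=r$, and let $g_2^*=\alpha/(s-f_1'g_1^*)$. Then $g^*$ is a stationary point of
$$\ell(g)=rg_1+sg_2-\tfrac12f_1''g_1^2-f_1'g_1g_2-\sum_j\lambda_j\Big(1+\log\frac{g_j}{\lambda_j}\Big).$$
For $r>r_{\rm m}(s)$, the determinant of (2) is $e^{N\ell(g^*)+o(N)}$ with high probability. Indeed, both exponents have $r$-derivative $g_1^*$ and approach $\log r+\alpha\log s$ at large $r$.

The same rate bounds the root mean square determinant, up to an error that vanishes as the window around $(s,r)$ shrinks. This also holds at marginal points. To see it, apply Gaussian concentration to the Lipschitz function $\operatorname{Tr}\log(|\operatorname{Hess}X|+\delta)$ and let $\delta\to0$.

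Let $\mathcal N_\epsilon(s,r)$ count the local minima of $H$ whose labels lie within $\epsilon$ of $(s,r)$. Taking $N\to\infty$ and then $\epsilon\to0$, the Kac–Rice formula gives
$$\frac1N\log\mathbb E_0\mathcal N_\epsilon\to\Sigma(s,r)=\frac12\sum_j\lambda_j(1-\log\lambda_jT_j)+\ell(g^*)-\frac\Theta2 .\tag{3}$$
The first term is the volume of the spheres times the density of the gradient at zero.

On the marginal line, put $u=\sqrt{f_1''}\,g_1^*\in(0,1)$ and $w=\sqrt{1-u^2}$. The condition $R'=0$ gives
$$s=\frac{f_1'u}{\sqrt{f_1''}}\Big(1+\frac{\sqrt\alpha}w\Big),\qquad r=\sqrt{f_1''}\,\frac{1+u^2+\sqrt\alpha\,w}u,$$
$$\Sigma_{\rm m}=\frac{1+\alpha+u^2-\Theta}2+\sqrt\alpha\,w+\frac12\log\frac{f_1''}{f_1'u^2}+\frac\alpha2\log\frac{f_1'^2u^2}{f_1''w^2}.\tag{4}$$
This is the annealed marginal complexity in closed form. So far we have used only established methods [11,12].

### C. The typical count

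For $q\in[0,1)^2$, let $c_j=1-q_j$ and $\theta_j=\partial_j\xi(q)/T_j$. Define
$$\begin{aligned}2\Phi(q)={}&\sum_j\lambda_j\Big[\log\frac{c_j}{1-\theta_j}+q_j-\theta_j\Big]+\min_{\rho\in\mathbb R^2}\Big\{a^2\xi+2a\rho\cdot\nabla\xi+\rho\cdot\nabla^2\xi\,\rho\\&+\sum_jT_j\Big[\frac{(\rho_j-b_jq_j)^2-\theta_j(b_j-\rho_j)^2}{c_j}+\theta_jb_j^2\Big]\Big\}.\end{aligned}\tag{5}$$
With $f$ and its derivatives evaluated at $q_1$, convexity gives
$$T_1(1-\theta_1)\ge c_1f''+c_2f',\qquad T_2(1-\theta_2)\ge c_1f' .\tag{6}$$
Also $T_1(1-\theta_1)>c_2f'$, so the quadratic form in $\rho$ is positive definite.

Call a stationary point of $\Phi$ *physical* if the minimizing $\rho$ satisfies
$$(\rho_j-b_jq_j)^2\le\frac{\lambda_jq_jc_j\theta_j}{T_j(1-\theta_j)},\qquad j=1,2.\tag{7}$$
The criterion is
$$\Phi\le0\text{ at every physical stationary point.}\tag{C}$$

**Theorem 1.** *Let $s>0$, $r\ge r_{\rm m}(s)$ and $\Sigma(s,r)\ge0$.*

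*(i) Suppose (C) holds and $r>r_{\rm m}(s)$. Then for each $\delta>0$ and all small $\epsilon$, with high probability*
$$\big|N^{-1}\log\mathcal N_\epsilon(s,r)-\Sigma(s,r)\big|<\delta .$$
*The same conclusion holds at any marginal point that is a limit of such stable points.*

*(ii) Suppose (C) fails, at a stable or a marginal point. Then there are $\delta,\epsilon>0$ such that $\mathcal N_\epsilon(s,r)\le e^{N(\Sigma-\delta)}$ with high probability.*

*(iii) If $f(0)=f'(0)=0$, then (C) is equivalent to $\Phi\le0$ on $[0,1)^2$.*

When $\Sigma<0$, Markov's inequality shows that with high probability there are no such minima.

## III. Planting a stationary point

### A. The planted measure

We introduce a strength $t\in[0,1)$ and auxiliary linear fields $z_j,h_j\in\mathbb R^{N_j}$. Each pair of coordinates $(z_{j,i},h_{j,i})$ is an independent centered Gaussian vector with $2\times2$ covariance $\eta_j/N$. The corresponding standard Gaussians are included in $G$.

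For a doubled configuration $\phi=(\phi^1,\phi^2)=(\sigma,\hat\sigma)$, define $Y$ and $S$ by
$$Y(\phi)=\sqrt t\,[aX(\sigma)+\hat\sigma\cdot\partial X(\sigma)]+z\cdot\sigma+h\cdot\hat\sigma=\frac{G\cdot S(\phi)}{\sqrt N}.$$
Two such configurations have overlap matrices $Q_j^{ii'}=\phi_j^i\cdot\phi_j'^{\,i'}$, and
$$S(\phi)\cdot S(\phi')=K(Q)=t\mathcal H(Q)+\sum_j\operatorname{tr}\eta_jQ_j,$$
$$\mathcal H=a^2\xi+\sum_j\big[a(Q_j^{12}+Q_j^{21})+Q_j^{22}\big]\partial_j\xi+\sum_{j,j'}Q_j^{12}Q_{j'}^{21}\,\partial_j\partial_{j'}\xi .$$
Here $\xi$ is evaluated at $q_j=Q_j^{11}$.

Equivalently, $\mathcal H=\sum_kf_k\,\mathbf u_k^T(Q_1^{\otimes k}\otimes Q_2)\mathbf u_k$. The vector $\mathbf u_k$ is $a\mathbf e_1^{\otimes(k+1)}$ plus all tensor products with exactly one factor $\mathbf e_1$ replaced by $\mathbf e_2$. Write $\preceq$ for the positive semidefinite order, applied to both $j$. On positive semidefinite matrices the tensor form has two consequences.

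* **(P1)** $\nabla\mathcal H\succeq0$, and $\nabla\mathcal H$ is increasing.
* **(P2)** If $Q(\nu)$ is increasing, then $\operatorname{avg}_\nu\mathcal H(Q(\nu))\ge\mathcal H(\operatorname{avg}_\nu Q(\nu))$.

Property (P2) follows by induction on the tensor factors. For increasing families $A,B$, the difference $\operatorname{avg}(A\otimes B)-\operatorname{avg}A\otimes\operatorname{avg}B$ is half the average of $(A_\nu-A_{\nu'})\otimes(B_\nu-B_{\nu'})\succeq0$.

Let $P_j$ project orthogonally to $\sigma_j$, and set
$$W_j=P_j(\sqrt t\,\partial_jX+h_j),\qquad\Delta_j=(1-t)T_j-\eta_j^{22}.$$
We always work in a region where $\Delta_j\ge\Delta_0>0$. The weight that plants an approximate stationary point at $\sigma$ is
$$L_\sigma=e^{NY(\sigma,b\sigma)-NK(Q^0)/2}\prod_j\Big(\frac{T_j}{\Delta_j}\Big)^{(N_j-1)/2}e^{-N\|W_j\|^2/2\Delta_j},\qquad Q_j^0=\begin{bmatrix}1&b_j\\b_j&b_j^2\end{bmatrix}.\tag{8}$$
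It has mean one. The measure $\mathbb P_\sigma=L_\sigma\mathbb P_0$ is Gaussian, with covariance at most the identity. At $\eta=0$ it shifts the mean labels of $\sigma$ to $\sqrt t\,(s,r)$ and multiplies the variance of the gradient at $\sigma$ by $1-t$.

Let $L=\int L_\sigma\,d\sigma$, with $d\sigma$ the uniform probability measure. Let $\mathbb P=L\,\mathbb P_0$, with expectation $\mathbb E$. Brackets denote averages over independent replicas drawn from $L_\sigma\,d\sigma/L$. To each replica we attach
$$\hat\sigma_j=b_j\sigma_j-W_j/\Delta_j,\qquad\text{so that}\qquad\partial_G\log L_\sigma=\sqrt N\,S(\phi).$$
We write $\mu=(m,\hat m)=\langle\phi\rangle$.

By Bayes' rule, given any one replica $\sigma$, the disorder has law $\mathbb P_\sigma$. Overlaps therefore have bounded moments of every order, and the self-overlap concentrates at
$$Q_j^{\rm d}=\Lambda_j+\frac{\lambda_j}{\Delta_j}\mathbf e_2\mathbf e_2^T,\qquad\Lambda_j=\begin{bmatrix}1&b_j\\b_j&b_j^2-\lambda_j/T_j\end{bmatrix}.$$

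The quantity to compute is the relative entropy
$$F_N(t,\eta)=N^{-1}\mathbb E\log L\ge0.$$
Since $L$ is rotation invariant, it has the same law under $\mathbb P$ and $\mathbb P_\sigma$. The Gaussian Poincaré inequality then gives $\operatorname{Var}\log L\le CN$.

Increase $t$ or $\eta$ by adding independent Gaussian fields. A Gaussian integration in (8) shows that $L$ is then a martingale under $\mathbb P_0$. Itô's formula gives
$$\partial_tF_N=\tfrac12\mathbb E\langle\mathcal H(Q(\phi,\phi'))\rangle\ge0,\qquad\nabla_\eta F_N=\tfrac12\bar Q,\qquad\bar Q=\mathbb E\,Q(\mu,\mu).\tag{9}$$
Moreover $\mu=\partial_{(z,h)}L/(NL)$ is a martingale under $\mathbb P$, so $\bar Q$ is increasing in $\eta$.

### B. The effective action

For symmetric $Q_j$, write
$$\Gamma_j=\Lambda_j-Q_j=c_j\begin{bmatrix}1&\gamma_j\\\gamma_j&\gamma_j^2\end{bmatrix}-\frac{\lambda_j}{\tau_j}\mathbf e_2\mathbf e_2^T,\qquad c_j,\tau_j>0.\tag{10}$$
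Define
$$\mathcal S_{t,\eta}(Q)=\tfrac12K(Q)-I(Q),\qquad I=-\sum_j\frac{\lambda_j}2\big[\log\det(\Lambda_j^{-1}\Gamma_j)+\operatorname{tr}\Lambda_j^{-1}Q_j\big].$$
The stationary points of $\mathcal S$ are the fixed points of
$$\mathcal T(Q)_j=\Lambda_j-\big[\Lambda_j^{-1}+\nabla_jK(Q)/\lambda_j\big]^{-1}.\tag{11}$$

Let $\mathcal D$ be the compact set where $Q_j\succeq0$, $q_j\le1$ and $Q_j^{22}\le b_j^2+\lambda_j/\Delta_0$. On $\mathcal D$ we have $\kappa_j:=(\nabla_jK)^{22}\le T_j-\Delta_j$. The bracket in (11) is thus positive on $(1,b_j)$ and negative on $\mathbf e_2$, so it is never singular. Together with (P1), this shows that $\mathcal T$ maps $\mathcal D$ into itself and is increasing in $Q$, $t$ and $\eta$. On its image, $\tau_j=T_j-\kappa_j$ and $c_j$ is bounded below.

Let $U(t,\eta)$ be the maximum of $\mathcal S_{t,\eta}$ over the fixed points in $\mathcal D$. It is upper semicontinuous by compactness.

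**Lemma 2.** *If $Q\in\mathcal D$ has the form (10), and either $Q\preceq\mathcal TQ$ or $Q\succeq\mathcal TQ$, then $U\ge\mathcal S(Q)$.*

*Proof.* Put $Q'=\mathcal TQ$, so that $\nabla I(Q')=\frac12\nabla K(Q)$. Then
$$\mathcal S(Q')-\mathcal S(Q)=\tfrac12[K(Q')-K(Q)-\nabla K(Q)\cdot(Q'-Q)]+[I(Q)-I(Q')-\nabla I(Q')\cdot(Q-Q')].$$
Along a direction $\Xi\succeq0$, $K$ is convex by (P1). So is $I$, whose second derivative is $\sum_j\frac{\lambda_j}2\|\Xi_j^{1/2}\Gamma_j^{-1}\Xi_j^{1/2}\|_F^2$. The matrices $\Gamma_j$ stay nonsingular on the segment, because they lie between two matrices of the form (10). Both brackets are therefore nonnegative. The iterates of $\mathcal T$ converge monotonically to a fixed point, and $\mathcal S$ never decreases along them. ∎

**Proposition 3.** *For every $t<1$, $F_N(t,0)\to U(t,0)$.*

Appendices A–D give the proof.

To connect $\mathcal S$ with (5), use the coordinates (10):
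$$-2I=\sum_j\Big\{\lambda_j\Big[\log\frac{c_jT_j}{\tau_j}+2-c_j-\frac{T_j}{\tau_j}\Big]+T_jc_j(\gamma_j-b_j)^2\Big\}.$$
The function $K$ is linear in $Q_j^{22}$, with coefficient $\kappa_j$. Stationarity in $\tau_j$ gives $\tau_j=T_j-\kappa_j$. At $\eta=0$, minimizing over $\rho_j=Q_j^{12}=b_j-c_j\gamma_j$ then gives a function $\Phi_t(q)$. It is (5) with $\xi$ replaced by $t\xi$ and $T_j$ unchanged.

Condition (7) says exactly that $Q_j\succeq0$. The physical stationary points of $\Phi$ are thus the positive semidefinite fixed points at $t=1$ and $\eta=0$.

## IV. From relative entropy to complexity

### A. Removing the smoothing

Write $U(t)=U(t,0)$. By (9) and Proposition 3, it is nonnegative and nondecreasing.

**Lemma 4.** *If $\Sigma\ge0$, then (C) holds if and only if $U(t)=0$ for all $t<1$.*

*Proof.* Suppose a physical stationary point $Q$ has $\Phi>0$. For $t<1$ we have $\mathcal TQ\preceq Q$. Lemma 2 gives $U(t)\ge\mathcal S_{t,0}(Q)$, which is positive for $t$ near one.

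Now assume (C), and follow maximizing fixed points along a sequence $t\to1$. If $q_1$ stays away from one, then $\tau_1\ge f_1'-f'(q_1)$ and $\tau_2\ge1-f(q_1)$ stay away from zero. Hence $Q$ is bounded, and by (11) so is $\Gamma^{-1}$. A limit point is a physical stationary point, so $\lim U(t)\le0$.

If instead $q_1\to1$, Appendix E gives $\lim U(t)\le-\Sigma\le0$. ∎

### B. When the criterion fails

Fix $t<1$ with $U(t)>0$. With an independent copy $G'$, set $G_t=\sqrt t\,G+\sqrt{1-t}\,G'$. Let $\mathcal B$ be the event $\log L(G_t)\le NU(t)/2$. Since $\mathbb E_0L=1$, this event has high probability.

Condition $G$ on $\sigma$ being stationary with labels within $\epsilon$ of $(s,r)$. Then $G_t$ is Gaussian with covariance at most the identity. Its law differs from $\mathbb P_\sigma$ by a shift of length $O(\epsilon\sqrt N)$ and a rank-two change of covariance.

The function $\log L$ is $C\sqrt N$-Lipschitz on the convex set $\|G\|_*\le C$, and under $\mathbb P_\sigma$ it concentrates at $NU(t)$. Apply Gaussian concentration to its Lipschitz extension. For all small $\epsilon$, the conditional probability of $\mathcal B$ is at most $e^{-cN}$, with $c>0$ independent of $\epsilon$.

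The Kac–Rice formula, Cauchy–Schwarz and the mean square bound on the determinant now give
$$\mathbb E_0[\mathcal N_\epsilon\mathbf 1_{\mathcal B}]\le e^{N(\Sigma-c/3)}$$
for small $\epsilon$ and large $N$. Markov's inequality proves Theorem 1(ii).

### C. When the criterion holds

Let $r>r_{\rm m}(s)$. There is then $\lambda_0>0$ such that, at labels near $(s,r)$, the matrix (2) exceeds $\lambda_0$ with high probability.

Fix a small $\delta$, and then $t$ close to one. Call $\sigma$ *good* if

* its labels are within $\delta$ of $(s,r)$;
* its gradient has norm at most $C\sqrt{1-t}$;
* $-\operatorname{Hess}X\succeq\lambda_0$, with determinant at least $e^{N(\ell(g^*)-\delta)}$.

The planted point is good with high probability. By Bayes' rule, the good points carry at least half of $L$ with high $\mathbb P$-probability.

Suppose $\|G\|_*\le C$. Each good point then lies within $O(\sqrt{1-t})$ of a nondegenerate maximum $\sigma^*$. In normal coordinates $p$ around $\sigma^*$, the gradient is $\operatorname{Hess}X(\sigma^*)\,p$ up to a relative error $O(\sqrt{1-t})$. Integrating the Gaussian factor in (8), the good points near $\sigma^*$ contribute to $L$ at most
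$$\exp N\Big[\frac\Theta2-\frac12\sum_j\lambda_j(1-\log\lambda_jT_j)-\ell(g^*)+\delta'\Big]=e^{-N(\Sigma-\delta')},$$
where $\delta'\to0$ as $\delta\to0$ and $t\to1$.

By Lemma 4 and Proposition 3, $\log L=o(N)$ with high $\mathbb P$-probability. There is therefore an event $\mathcal E$ of high $\mathbb P$-probability on which
$$\|G\|_*\le C,\qquad L=e^{o(N)},$$
and $X$ has at least $e^{N(\Sigma-2\delta')}$ maxima. These have labels near $(s,r)$ and Hessian gap at least $\lambda_0/2$. Changing measure gives $\mathbb P_0(\mathcal E)=\mathbb E[\mathbf 1_{\mathcal E}/L]\ge e^{-o(N)}$.

By Gaussian isoperimetry, a sample from $\mathbb P_0$ lies within distance $o(\sqrt N)$ of $\mathcal E$ with high probability. Such a displacement changes $X$ and its first three derivatives by $o(1)$ uniformly. Gapped maxima are separated by a distance of order one. By the inverse function theorem they all survive the displacement and remain distinct.

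This proves the lower bound in Theorem 1(i). The upper bound follows from (3) and Markov's inequality. The marginal statement follows because $\Sigma$ is continuous and the window around a marginal point contains windows around nearby stable points. Part (iii) is proved in Appendix F.

## V. Examples

Both examples have $f_1'\asymp n$ and $f_1''\asymp n^2$ for a large degree $n$, with $\alpha$ fixed. On the marginal line, (4) gives $s\asymp u/w$ and $r\asymp n/u$. By (1), $\Theta\gtrsim s^2+r^2/n^2\gtrsim u^{-2}+w^{-2}$. Therefore
$$2\Sigma_{\rm m}=\log n-\Theta+O(\log(2+\Theta)),\qquad s^{-2}\lesssim\Theta .\tag{12}$$
At the point of the line where $r=f_1's$, we have $\Theta=O(1)$. Hence $\max\Sigma_{\rm m}=\frac12\log n+O(1)$.

### A. Mixtures of comparable degrees

**Corollary 5.** *Fix $\alpha>0$ and $\beta>1$. There is a constant $C$ with the following property. If $n$ is large and all degrees in $f$ lie in $[n,\beta n]$, then (4) is the typical marginal complexity wherever $\Sigma_{\rm m}\ge C\log\log n$.*

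*Proof.* By (12), $\Theta\le\log n-2\Sigma_{\rm m}+O(\log\log n)$ and $s^{-2}=O(\log n)$.

In (5), choose $\rho_1=b_1q_1$ and minimize over $\rho_2$. The braces are then at most $\Theta q_1^n-\varpi\tilde s^2$, where
$$\varpi=\frac{c_2}{1-f(q_1)},\qquad\tilde s=\sum_kf_k(a+b_1k)q_1^k .$$
Note that $\theta_j\le q_1^{n-1}$.

If $q_1\le1-4\log n/n$, then $q_1^{n-3}\le n^{-3}$, and
$$2\Phi\le-\tfrac12q_1^2+(1+\alpha+\Theta)q_1^{n-1}\le0 .$$

Otherwise $c_1/(1-\theta_1)\le c_1+1/(n-1)\le6\log n/n$. Cauchy–Schwarz gives $(\tilde s-s)^2\le\Theta\,(1-f(q_1))$. So either $\varpi\le4\Theta/s^2$ or $\tilde s^2\ge s^2/4$. In both cases $\alpha\log\varpi-\varpi\tilde s^2\le O(\log\log n)$. It follows that
$$2\Phi\le-\log n+\Theta+O(\log\log n)\le-2\Sigma_{\rm m}+O(\log\log n)<0 .$$

These estimates persist at nearby stable points, so Theorem 1(i) applies. ∎

The excluded values of the complexity are a vanishing fraction of its maximum.

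### B. Mixtures of very different degrees

Take $f(q)=\frac12(q^2+q^n)$. Then $X=(X_2+X_n)/\sqrt2$, with independent pure components. Euler's identity gives
$$X_2(\sigma)=\sqrt2\,\frac{ns-r}{n-2}.$$
With high probability, $|X_2|$ is bounded everywhere by a constant depending only on $\alpha$.

By (4), $s-r/n$ tends to $-\infty$ as $u\to0$ and to $+\infty$ as $u\to1$, uniformly for large $n$. Marginal minima are therefore confined to a compact range of $u$. Their energies lie in a bounded interval that does not depend on $n$.

For this mixture, however, $\Theta\asymp u^{-2}+w^{-2}$. By (12), $\Sigma_{\rm m}$ is positive down to energies of order $-\log n$. The annealed count thus places the lowest marginal minima too deep by a factor that grows like $\log n$. At these spurious energies the average count is exponentially large, while a typical sample has no marginal minima.

## VI. Conclusions

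We have replaced the assumption of uncorrelated minima in the sum of squares model with a criterion that is necessary and sufficient for stable minima. For marginal minima, it proves the closed form (4) inside its region of validity and proves that (4) is too large outside that region. Energy bounds drawn from the zeros of (4) should be checked against (C), since Section V B shows that they can be arbitrarily loose.

Several questions remain. The theorem does not decide marginal points that satisfy (C) but cannot be approached by stable points satisfying (C) and $\Sigma\ge0$. Where (C) fails, we have not computed the smaller, typical complexity. We have not evaluated (C) for the example $f\propto q^2+q^3$, $\alpha=\frac32$ of Ref. [1]; by Theorem 1(iii), this amounts to checking the sign of (5) on the unit square. Finally, the proof uses isotropy and does not cover landscapes with a signal.

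## Appendix A: Concentration of the overlap

Fix $\Xi\succ0$ and consider the segment $\eta+\nu\Xi$ with $0\le\nu\le\epsilon$. We show that
$$\int_0^\epsilon\mathbb E\big\langle|Q(\phi,\phi')-\bar Q|+|Q(\phi,\mu)-\bar Q|+|Q(\mu,\mu)-\bar Q|\big\rangle\,d\nu\to0,\tag{A1}$$
uniformly in $t$ and bounded $\eta$. We take $\Xi$ to be the identity $\mathbb 1$, since the general case only changes constants.

Realize $\vartheta=(z,h)$ as a Brownian motion in $\nu$, with variance $d\nu/N$ per coordinate. By Girsanov's theorem there is such a Brownian motion $\tilde\vartheta$ under $\mathbb P$ with
$$d\log L=\tfrac N2\|\mu\|^2d\nu+N\mu\cdot d\tilde\vartheta,\qquad d\mu=(\partial_\vartheta\mu)\,d\tilde\vartheta .$$
The matrix $\partial_\vartheta\mu$ is $N\operatorname{Cov}(\phi)$ minus a matrix of norm at most $1/\Delta_0$. Hence
$$\frac d{d\nu}\mathbb E\|\mu\|^2\ge\frac N2\,\mathbb E\|\operatorname{Cov}\phi\|_F^2-C .$$
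Since $\mathbb E\|\mu\|^2$ is bounded, $\int\mathbb E\|\operatorname{Cov}\phi\|_F^2\,d\nu=O(1/N)$. Thus $Q(\phi,\phi')$ and $Q(\phi,\mu)$ are close to $Q(\mu,\mu)$ on average.

It remains to control fluctuations with the disorder. Run the same process from a point $\eta'$ for a time $\delta$, in a direction $0\preceq\Xi'\preceq\mathbb 1$. The martingale $\mu$ changes in mean square by at most
$$\omega=\sum_j\operatorname{tr}[\bar Q_j(\eta'+\delta\mathbb 1)-\bar Q_j(\eta')].$$
So the increment of $N^{-1}\log L$ equals $\frac\delta2\,\Xi'\cdot Q(\mu,\mu)$, up to an error of mean size $C(\delta\sqrt\omega+\sqrt{\delta/N})$. That increment has variance $O(1/N)$. Therefore
$$\mathbb E\,|\Xi'\cdot(Q(\mu,\mu)-\bar Q)|\le C\sqrt\omega+C/(\delta\sqrt N).$$
The integral of $\omega$ along the segment is $O(\delta)$. Taking $\delta=N^{-1/4}$ and a spanning set of directions $\Xi'$ proves (A1).

Because all moments are bounded, polynomials in the overlaps concentrate as well.

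## Appendix B: Ward identities

Take a sequence of parameters along which the integrand of (A1) vanishes and $\bar Q\to Q\in\mathcal D$. We show that $Q=\mathcal TQ$.

For a polynomial vector $V(\phi,\mu)$, Gaussian integration by parts gives
$$\frac{\mathbb E\langle G\cdot V\rangle}{\sqrt N}=\mathbb E\langle V\cdot S(\phi)\rangle+\mathbb E\big\langle[(\phi'-\mu)\cdot\partial_\mu V]\cdot S(\phi')\big\rangle+\text{traces}.\tag{B1}$$
The traces come from the explicit dependence of $\hat\sigma$, and hence of $\hat m$, on $G$:
$$\partial_G\hat\sigma_j=-\frac{P_j\,\partial_{\hat\sigma_j}S(\phi)}{\Delta_j\sqrt N}.$$

Fix $j$ and suppress it. Write $K'=\nabla_jK(Q)$ and $K_{\rm d}'=\nabla_jK(Q^{\rm d})$. Let $\zeta^{i'}=Q^{2i'}-bQ^{1i'}$, which is the limit of $P\mu^{i'}\cdot\hat\sigma$. Apply (B1) to $V=P\mu^{i'}\cdot\partial_{\phi^i}S(\phi)$. The contributions are as follows.

* The first term tends to $(K_{\rm d}')^{i2}\zeta^{i'}$.
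* The second tends to $[K'(Q^{\rm d}-Q)]^{ii'}$.
* The trace through $\hat m$ occurs only for $i'=2$, and tends to $-(\lambda/\Delta)(K')^{i2}$.
* The extensive part of the trace through $\hat\sigma$ is proportional to $P\mu^{i'}\cdot\sigma=0$.

Their sum gives
$$\mathbb E\langle P\mu^{i'}\cdot\partial_{\phi^i}Y\rangle\to(K'\Gamma)^{ii'}+(K_{\rm d}')^{i2}\zeta^{i'}.\tag{B2}$$

For $i=2$, we have $P\partial_{\hat\sigma}Y=W=-\Delta P\hat\sigma$ and $(K_{\rm d}')^{22}=T-\Delta$. So
$$(K'\Gamma)^{2i'}=-T\zeta^{i'}.$$

For $i=1$, integration by parts on the sphere gives
$$\langle P\mu^{i'}\cdot\partial_\sigma\log L_\sigma\rangle=(N_j-1)\langle\mu^{i'}\cdot\sigma\rangle .$$
Up to a constant, $N^{-1}\log L_\sigma$ is the minimum of $Y+\sum_j\Delta_j\|\hat\sigma_j\|^2/2$ subject to $\hat\sigma_j\cdot\sigma_j=b_j$. Its tangential derivative is therefore $P(\partial_\sigma Y-\tilde r\hat\sigma)$, with multiplier $\tilde r=\sigma\cdot\partial_{\hat\sigma}Y+\Delta b$. Under $\mathbb P_\sigma$, this multiplier concentrates at $(K_{\rm d}')^{12}+Tb$. Inserting (B2) gives
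$$(K'\Gamma)^{1i'}=\lambda Q^{1i'}+Tb\,\zeta^{i'}.$$

Since
$$\lambda\Lambda^{-1}=\begin{bmatrix}\lambda-Tb^2&Tb\\Tb&-T\end{bmatrix},$$
the two results combine into
$$K'\Gamma=\lambda\Lambda^{-1}Q.\tag{B3}$$
This is $Q=\mathcal TQ$.

## Appendix C: Upper bound on the relative entropy

By (A1), we can choose $\eta=\nu_N\mathbb 1$ with $\nu_N\le\epsilon$, and a subsequence, so that Appendix B applies. We show that $\limsup F_N\le\mathcal S(Q)$ along it. Since $F_N$ is increasing in $\eta$ and $U$ is upper semicontinuous, letting $\epsilon\to0$ then gives $\limsup F_N(t,0)\le U(t,0)$.

Take $c_j,\gamma_j,\tau_j$ from (10). For $n$ replicas, define
$$\pi^l=\big(\sigma^l-m,\;\gamma(\sigma^l-m)\big),\qquad J=\sum_{l=1}^n[S(\mu)+\pi^l\cdot\partial S(\mu)].$$
Because $\langle\pi^l\rangle=0$, we have $\mathbb E\langle G\cdot J\rangle=n\,\mathbb E\,G\cdot S(\mu)$. In the limit, the $\pi^l$ are orthogonal to $\mu$ and to one another. Their self-overlap is
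$$Z_j=\Gamma_j+(\lambda_j/\tau_j)\mathbf e_2\mathbf e_2^T .$$

Let $\mathcal O$ be the event that all scalar products among $\sigma^1,\dots,\sigma^n,m,\hat m$ lie within $\delta$ of their limits. It has high probability. Replace $\mu$ in $J$ by the nearest point $\tilde\mu$ of a $\delta$-net of size $e^{CN\log(1/\delta)}$. This changes $\mathbb E\langle G\cdot J\rangle/\sqrt N$ by $O(n\delta)$.

The joint density of $G$ and the replicas is $L^{1-n}\prod_lL_{\sigma^l}$. Jensen's inequality, conditioned on $\mathcal O$, gives
$$(n-1)F_N-\frac{n\,\mathbb E\,G\cdot S(\mu)}{\sqrt N}\le\frac1N\log\sum_{\tilde\mu}\int\prod_ld\sigma^l\;\mathbb E_0\Big[e^{-\sqrt NG\cdot J}\prod_lL_{\sigma^l}\Big]+O(n\delta)+o(1).\tag{C1}$$
The integral runs over configurations whose overlaps are within $O(\delta)$ of their limits. The constraints on $\sigma^l\cdot\tilde m$ bound its volume by $\prod_jc_j^{nN_j/2}$, up to an exponential rate per replica that vanishes with $\delta$.

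The expectation in (C1) is Gaussian. Apart from the normalizations in (8), it equals
$$\det\big(1+N\Delta^{-1}\operatorname{Cov}W\big)^{-1/2}\exp\Big\{\frac N2\min_{\hat w^l\perp\sigma^l}\Big[\Big\|\sum_lS(\sigma^l,b\sigma^l+\hat w^l)-J\Big\|^2+\sum_{l,j}\Delta_j\|\hat w_j^l\|^2\Big]\Big\}.$$

Consider first the determinant. In directions orthogonal to all the replicas, $N\operatorname{Cov}W_j$ has diagonal entries $T_j-\Delta_j$ and off-diagonal entries $\kappa_j$ in the replica index. Up to the errors in the overlaps, the determinant is therefore at least
$$\prod_j(\tau_j/\Delta_j)^{(n-1)(N_j-n)} .$$

In the minimum, take $\hat w^l$ to be the tangential part of $\hat m-\gamma m$. Then
$$(\sigma^l,b\sigma^l+\hat w^l)\simeq\mu+\pi^l,\qquad\|\hat w_j^l\|^2\simeq\lambda_j/\tau_j-\lambda_j/T_j .$$
The vectors $S(\mu+\pi^l)-S(\mu)-\pi^l\cdot\partial S(\mu)$ are mutually orthogonal up to $O(\delta)$. Each has squared norm $K(Q+Z)-K(Q)-\nabla K\cdot Z$. Also,
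$$K(Q+Z)-K(Q^0)=\sum_j(T_j-\Delta_j)(\lambda_j/\tau_j-\lambda_j/T_j).$$

Divide (C1) by $n$. The errors are $O(n\delta)$, $O(n^{-1}\log(1/\delta))$ and $o_\delta(1)$. Take $N\to\infty$, and then $n\to\infty$ with $\delta=n^{-2}$. This gives
$$\limsup F_N\le\lim\frac{\mathbb E\,G\cdot S(\mu)}{\sqrt N}-\frac K2-\frac{\nabla K\cdot Z}2+\sum_j\frac{\lambda_j}2\Big[\log\frac{c_jT_j}{\tau_j}+\frac{T_j}{\tau_j}-1\Big].$$

Applying (B1) to $V=S(\mu)$ shows that the first term is $K+\nabla K\cdot\Gamma$. By (B3),
$$\nabla_jK\cdot\Big(\Gamma_j-\frac{Z_j}2\Big)=\frac{\lambda_j}2\Big[\operatorname{tr}\Lambda_j^{-1}Q_j-\frac{\kappa_j}{\tau_j}\Big].$$
Finally, $\kappa_j/\tau_j=T_j/\tau_j-1$ and $c_jT_j/\tau_j=\det(\Lambda_j^{-1}\Gamma_j)$. The bound is exactly $\mathcal S(Q)$.

## Appendix D: Lower bound on the relative entropy

**Initial condition.** At $t=0$ the map $\mathcal T$ is constant, so its fixed point is unique. For $\eta\succ0$, apply Appendices A and B along the ray $\nu\eta$ and integrate (9). This gives $F_N(0,\eta)\to U(0,\eta)$. The convergence is uniform on compact sets because the $F_N$ are uniformly Lipschitz.

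**A differential inequality.** Fix $t_1<1$ and a small $\epsilon$. Define
$$\tilde F(t,\eta)=\frac1\epsilon\int_0^\epsilon F_N(t,\eta+\nu\mathbb 1)\,d\nu,\qquad\tilde Q=2\nabla_\eta\tilde F\in\mathcal D .$$
The matrices $\bar Q$ increase along the segment. So (9), (A1) and (P2) give, uniformly,
$$\partial_t\tilde F\ge\tfrac12\mathcal H(\tilde Q)-o(1).\tag{D1}$$

Choose $C$ with $\nabla\mathcal H\preceq C\mathbb 1$ on $\mathcal D$. Let $\mathcal K$ be the compact set
$$0\le t\le t_1,\qquad\epsilon\mathbb 1\preceq\eta_j\preceq[\epsilon+C(t_1-t)]\mathbb 1,\qquad\eta_j^{22}\le\epsilon+(t_1-t)T_j .$$
On $\mathcal K$ and the averaging segments, $\Delta_j\ge(1-t_1)T_j-2\epsilon$. Thus $\Delta_0$ and $C$ can be fixed in advance.

For $\beta>0$, the function $U-\tilde F-\beta t$ attains its maximum on $\mathcal K$ at some $(t_0,\eta_0)$. We claim that $t_0=0$ for large $N$. Suppose instead that $t_0>0$.

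**Variation of $U$.** Let $Q_\delta$ be a maximizing fixed point at $(t_0,\eta_0-C\delta\mathbb 1)$. Along a sequence $\delta\to0$, it converges to a fixed point $Q^\circ$ at $(t_0,\eta_0)$. Lemma 2, applied to any maximizer at $(t_0,\eta_0)$, shows that $Q^\circ$ is itself a maximizer. Lemma 2, applied to $Q^\circ$, then gives
$$U(t_0,\eta_0-C\delta\mathbb 1)\ge U(t_0,\eta_0)-\tfrac12C\delta\,\mathbb 1\cdot Q^\circ .$$

Define the secant gradient
$$\Xi=\int_0^1\nabla\mathcal H\big(Q^\circ+\nu(\tilde Q-Q^\circ)\big)\,d\nu .$$
It satisfies $0\preceq\Xi\preceq C\mathbb 1$ and $\Xi_j^{22}\le T_j$. The point $(t_0-\delta,\eta_0+\delta\Xi)$ therefore lies in $\mathcal K$. At that point $Q_\delta\preceq\mathcal TQ_\delta$. Using Lemma 2 once more, and the linearity of $\mathcal S$ in $(t,\eta)$,
$$U(t_0-\delta,\eta_0+\delta\Xi)\ge U(t_0,\eta_0)-\tfrac\delta2[\mathcal H(Q^\circ)-\Xi\cdot Q^\circ]-o(\delta).$$

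**Comparison.** By construction, $\Xi\cdot(\tilde Q-Q^\circ)=\mathcal H(\tilde Q)-\mathcal H(Q^\circ)$. The step to $(t_0-\delta,\eta_0+\delta\Xi)$ thus increases $U-\tilde F-\beta t$ by at least
$$\delta\big[\beta+\partial_t\tilde F-\tfrac12\mathcal H(\tilde Q)\big]-o(\delta).$$
By (D1) this is positive for large $N$, a contradiction.

The maximum is therefore at $t_0=0$, where it is at most $o(1)$. With Lemma 2 and the Lipschitz bound on $F_N$,
$$U(t_1,0)\le U(t_1,\epsilon\mathbb 1)\le F_N(t_1,0)+O(\epsilon)+\beta+o(1).$$
Letting $N\to\infty$ and then $\epsilon,\beta\to0$ completes the proof of Proposition 3.

## Appendix E: Overlaps close to one

We show that $\limsup\Phi_t(q)\le-\Sigma$ as $t\to1$ and $q_1\to1$, uniformly in $q_2$.

In (5), choose $\rho=b-g$ with $g_j=\sqrt{\lambda_jc_j/\tau_j}$. Then
$$\begin{aligned}2\Phi_t\le{}&\sum_j\Big[\lambda_j\Big(\log\frac{T_jg_j^2}{\lambda_j}+1+q_j-\theta_j\Big)+T_jb_j\big(b_jc_j+b_j\theta_j-2g_j\big)\Big]\\&+t\big[a^2\xi+2a(b-g)\cdot\nabla\xi+(b-g)\cdot\nabla^2\xi\,(b-g)\big].\end{aligned}\tag{E1}$$
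By (6), $g_1$ is bounded and $\operatorname{diag}(\lambda_j/g_j^2)\succeq t\nabla^2\xi(q)$.

If $g_2\to\infty$, this matrix inequality forces $g_1\to0$. The terms involving $g_2$ then behave as $2\alpha\log g_2-2sg_2$, so the bound tends to $-\infty$.

If $g_2$ stays bounded, then $c_2=g_2^2\tau_2/\alpha\to0$. The bound again tends to $-\infty$ if either $g_j\to0$. Otherwise, along a subsequence, it tends to
$$-2\Sigma-2[\ell(g)-\ell(g^*)],\qquad\text{with}\qquad f_1''g_1^2+f_1'^2g_1^2g_2^2/\alpha\le1 .$$

The last inequality is equivalent to $\Omega:=\nabla^2\xi(1,1)\preceq\operatorname{diag}(\lambda_j/g_j^2)$. It also holds for $g^*$, since $R'(g_1^*)\le0$. By Cauchy–Schwarz it holds for the componentwise geometric mean of $g$ and $g^*$.

Put $p_j=g_j/g_j^*$ and $d=g-g^*$. Stationarity of $g^*$ gives
$$\ell(g)-\ell(g^*)=\sum_j\lambda_j(p_j-1-\log p_j)-\tfrac12d\cdot\Omega d .$$
Since $\Omega$ has nonnegative entries, we can split $d$ into positive and negative parts. Using $g^*$ for the negative part and the geometric mean for the positive part,
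$$d\cdot\Omega d\le\sum_{p_j<1}\lambda_j(1-p_j)^2+\sum_{p_j>1}\lambda_j\frac{(p_j-1)^2}{p_j}.$$
Each term is at most $2\lambda_j(p_j-1-\log p_j)$. Hence $\ell(g)\ge\ell(g^*)$, which proves the claim.

## Appendix F: Covariances without a linear term

Assume $f(0)=f'(0)=0$ and $\Sigma\ge0$, and suppose $\sup\Phi>0$. We show that the supremum is attained at a physical stationary point, which proves Theorem 1(iii).

Appendix E excludes $q_1\to1$. For $q_1$ bounded away from one, $\Phi\to-\infty$ as $q_2\to1$. Taking $\rho=0$ shows that $\Phi(0,q_2)\le0$. So the supremum is attained, at a point with $q_1>0$.

Let $Q$ be the corresponding matrices. For $q_j>0$, let $d_j=(\rho_j^2/q_j-Q_j^{22})_+$. Adding $d_j\mathbf e_2\mathbf e_2^T$ makes $Q_j$ positive semidefinite. Below, $f$ and its derivatives are evaluated at $q_1$.

**Case $q_2>0$.** The point is stationary. By (P1), $\nabla_jK+(\nabla^2\xi\,d)_j\mathbf e_1\mathbf e_1^T\succeq0$. Taking determinants in (B3) then gives
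$$q_jd_j\le\frac{c_j\theta_j}{\tau_j}(\nabla^2\xi\,d)_j .$$
Using (6) and $\theta_1\le q_1q_2$, we find
$$d_2\le\frac{c_2f}{c_1q_2}\,d_1,\qquad d_1\le\frac{c_1q_2^2f''+c_2ff'}{\tau_1}\,d_1 .$$
The last ratio is less than one by (6). So $d_1=d_2=0$, and the point is physical.

**Case $q_2=0$.** Here $\theta_1=0$, and stationarity in $\rho_1$ gives $\gamma_1-b_1=\rho_2f'/T_1$. Thus
$$d_1=c_1(\gamma_1-b_1)^2/q_1\le c_1q_1\rho_2^2 .$$
It follows that
$$2\partial_{q_2}\Phi=(\nabla_2K)^{11}+\tau_2\rho_2^2\ge-f'd_1+\tau_2\rho_2^2\ge c_1^2f'\rho_2^2 .$$
At a maximum on this edge, the left side is nonpositive. Hence $\rho_2=0$, $d_1=0$ and $\partial_{q_2}\Phi=0$. The point is again stationary and physical.
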